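# Karp-Miller Trees for Very-WSTS: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper follows up on "Forward Analysis for WSTS, Part III: Karp-Miller Trees" by Blondin, Finkel and Goubault-Larrecq [Logical Methods in Computer Science 16(2), 2020]. Its main result is that a Karp-Miller algorithm computes the ideal decomposition of the coverability set of every effective very-WSTS. We give a short proof under the same hypotheses. Termination comes from a monochromatic triangle, and correctness from one invariant in each direction. The computability of the downward closure of traces and the results on liveness follow. One test in the published algorithm has to be amended, since we exhibit a very-WSTS on which the printed version does not terminate. The amendment requires no new assumption.

## 1. Introduction

### 1.1. Context

The *cover* of a well-structured transition system (WSTS) is the downward closure of its reachability set. It is always a finite union of ideals, but this union is not computable in general. Karp and Miller [KM69] compute it for Petri nets, by unfolding the net into a tree and replacing increasing loops by their limits. Blondin, Finkel and Goubault-Larrecq [BFG17, BFG20] extend the construction to an abstract class, the *very-WSTS*. We work with the class of [BFG20], which is the larger of the two.

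### 1.2. Proofs of the Karp-Miller procedure

The proof in [BFG20] has three stages. It first transfers runs between a system and its completion (Proposition 3.4). It then argues, by induction on *levels* of ideals, that transitions never lower the level and that accelerations raise it (Proposition 3.11). Finally, it translates runs into paths of the tree and back (Propositions 4.11 and 4.12). We know of no other proof for this class.

Finkel and Goubault-Larrecq [FG12] prove the correctness of a more general procedure, which need not terminate, from the continuity of transitions. For Petri nets, Finkel, Haddad and Khmelnitsky [FHK21] simplify the correctness proof by treating accelerations as transitions that preserve the cover. Our correctness proof is in the spirit of these two works.

### 1.3. Our contributions

- We prove termination, correctness and effectiveness of the Ideal Karp-Miller algorithm for all very-WSTS. Our Theorems 4.1–4.3 correspond to Theorems 4.8, 4.10 and 4.14 of [BFG20], and use no result of that paper.
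- We let languages act on sets of states. This removes the first stage above and reduces the third to a few lines, in which no run has to be reconstructed.
- We replace the second stage by a direct proof that accelerations cannot go on forever (Proposition 3.3). It needs no induction, and no information on how a transition changes the level.
- The same proposition shows that cycles of the resulting automaton perform no acceleration, which is the fact needed for liveness.

The class, the algorithm, its two automata and the liveness criterion are due to [BFG20]. Combining König's lemma with a well-quasi-ordering goes back to [KM69]. Coloring pairs of positions of an infinite run is a familiar device [Büc62, PR04]; our addition is the choice of the colors and the use made of the triangle.

### 1.4. Differences with the algorithm of [BFG20]

The published algorithm accelerates an ideal $I$ along a word $w$ only if the *whole* sequence $I, w(I), w^2(I), \dots$ increases strictly. We accelerate as soon as its *first* step is strict, as in the lub-acceleration of [FG12]. This is the only change, and the amended step is computable from the published one.

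Some change is necessary. Section 6 gives counterexamples to the termination theorem of [BFG20] as printed, and to the claim that transitions never lower the level. Our proof also covers the printed algorithm on Petri nets, $\omega$-Petri nets and post-self-modifying nets (Remark 6.3).

## 2. Preliminaries

The symbol $\subset$ denotes strict inclusion, and $\preceq$ the subword ordering. A quasi-ordering is a *well-quasi-ordering* (wqo) if every infinite sequence has an infinite non-decreasing subsequence. We use König's lemma, and the following case of Ramsey's theorem: if the pairs of an infinite set receive finitely many colors, then some three elements have all three of their pairs colored alike.

### 2.1. Transition systems

We consider systems $\mathcal S=(X,\xrightarrow{\Sigma},\le)$, where $\le$ is a wqo on $X$, the alphabet $\Sigma$ is finite, and each $\xrightarrow{a}$ is a binary relation on $X$. These relations extend to words by composition. For $D\subseteq X$, let $\mathrm{Traces}(D)$ be the set of words $w$ such that $x\xrightarrow{w}y$ for some $x\in D$ and $y\in X$.

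The system is *strongly monotone* if $x\xrightarrow{a}y$ and $x'\ge x$ imply $x'\xrightarrow{a}y'$ for some $y'\ge y$. The same then holds for words.

### 2.2. The action of languages

For $D\subseteq X$ and $L\subseteq\Sigma^*$, let
$$D\cdot L \;=\; {\downarrow}\{y : x\xrightarrow{w}y \text{ for some } x\in D,\ w\in L\},$$
where $\downarrow$ is downward closure. We write $D\cdot w$ for $D\cdot\{w\}$. The *cover* of $D$ is $D\cdot\Sigma^*$.

By definition, the action is monotone and distributes over arbitrary unions in both arguments. Strong monotonicity gives $({\downarrow}D)\cdot L=D\cdot L$, and therefore
$$(D\cdot L)\cdot L'=D\cdot LL'.$$
We use these rules without further mention.

## 3. An investigation of accelerations

### 3.1. Ideals and very-WSTS

An *ideal* is a nonempty downward-closed set $I\subseteq X$ in which every finite subset has an upper bound. Let $\mathrm{Idl}(X)$ be the set of ideals. An ideal included in a finite union of downward-closed sets is included in one of them. Every downward-closed subset of a wqo is a finite union of ideals (see, e.g., [BFM17]), hence the union of its maximal ideals. These form its *ideal decomposition*.

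Let $A_0=\emptyset$. Let $A_{n+1}$ consist of the ideals $I$ such that every infinite strictly increasing sequence of ideals included in $I$ has a term in $A_n$. The *level* $\mathrm{lvl}(I)$ is the least $n$ such that $I\in A_n$. For example, the ideals of $\mathbb N^d$ are the vectors of $(\mathbb N\cup\{\omega\})^d$, and the level of a vector is one plus its number of $\omega$'s.

**Definition 3.1** ([BFG20]). A strongly monotone system $\mathcal S$ is a *very-WSTS* if:

- **(V1)** $\mathrm{Idl}(X)$ is well-quasi-ordered by inclusion;
- **(V2)** $I\cdot a$ is empty or an ideal, for every ideal $I$ and letter $a$;
- **(V3)** $A_n=\mathrm{Idl}(X)$ for some $n$;
- **(V4)** for all ideals $I\subset I'$ and every word $w$, if $I\cdot w\neq\emptyset$ and $\mathrm{lvl}(I\cdot w)=\mathrm{lvl}(I)$, then $I\cdot w\subset I'\cdot w$.

In [BFG20], this is phrased in terms of the *completion* of $\mathcal S$, in which the $a$-successors of an ideal $I$ are the maximal ideals of $I\cdot a$. Conditions (V1) and (V2) say that the completion is a deterministic WSTS. Each nonempty $I\cdot w$ is then an ideal, written $w(I)$ there. Condition (V3) is called *finitely many levels*, and (V4) *leveled-strong-strict monotonicity*.

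We fix a very-WSTS until the end of Section 5.

### 3.2. Levels of ideals

If $P\subseteq N$ are ideals, then every sequence of ideals included in $P$ is also included in $N$. Hence $\mathrm{lvl}(P)\le\mathrm{lvl}(N)$. For proper subideals that are close enough to $N$, the inequality is strict:

**Lemma 3.2.** *Every ideal $N$ contains a state $y$ such that all ideals $P$ with $y\in P\subset N$ satisfy $\mathrm{lvl}(P)<\mathrm{lvl}(N)$.*

*Proof.* Let $\ell=\mathrm{lvl}(N)$. Only finitely many ideals $P\subset N$ have level $\ell$. Otherwise, by (V1), some of them would form an infinite strictly increasing sequence avoiding $A_{\ell-1}$, contrary to $N\in A_\ell$. Pick a state of $N\setminus P$ for each such $P$, and let $y\in N$ be an upper bound of these states. ∎

### 3.3. Accelerations

Suppose that an ideal $I$ satisfies $I\subset I\cdot w$. The ideals $I\cdot w^k$ then form a non-decreasing chain. Its union $J=I\cdot w^*$ is an ideal, which we call the *acceleration* of $I$ along $w$. It satisfies
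$$I\subset J=J\cdot w. \tag{1}$$

**Proposition 3.3.** *There are no infinite sequences of ideals $I_n,J_n$ and words $w_n,u_n$ such that, for every $n\ge1$,*
$$I_n\subset I_n\cdot w_n,\qquad J_n=I_n\cdot w_n^*,\qquad I_{n+1}=J_n\cdot u_n.$$

*Proof.* Suppose that there are. For $i<j$, an *$(i,j)$-piece* is an ideal of the form $J_i\cdot v$, with $v\in\Sigma^*$, that is included in $I_j$. The $(i,j)$-pieces have union $I_j$, because
$$I_j=J_i\cdot u_i\,w_{i+1}^*\,u_{i+1}\cdots w_{j-1}^*\,u_{j-1}.$$
Color the pair $(i,j)$ with the least $\ell$ such that the $(i,j)$-pieces of level at most $\ell$ have union $I_j$. This color has two properties.

- (a) Some state $x_{ij}\in I_j$ lies in no $(i,j)$-piece of level less than $\ell$. This is the minimality of $\ell$.
- (b) Every $z\in I_j$ lies in an $(i,j)$-piece of level exactly $\ell$. Indeed, take a piece of level at most $\ell$ that contains an upper bound of $z$ and $x_{ij}$.

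By (V3) and Ramsey's theorem, there are $i<j<k$ whose three pairs have the same color $\ell$.

By (b) for $(j,k)$, the state $x_{ik}$ lies in a $(j,k)$-piece $N=J_j\cdot v$ of level $\ell$. Let $y\in N$ be given by Lemma 3.2. Enlarging $y$ within $N$, we may assume that $y\ge x_{ik}$.

We have $N=I_j\cdot w_j^*v$. So, by (b) for $(i,j)$, there are an $(i,j)$-piece $P$ of level $\ell$ and an integer $p$ such that
$$y\in P\cdot w_j^p v\subseteq N.$$
The ideal $P\cdot w_j^pv$ is an $(i,k)$-piece that contains $x_{ik}$. By (a) for $(i,k)$, its level is at least $\ell$. By the choice of $y$, it equals $N$.

Thus $w_j^pv$ maps $P$ to an ideal of the same level. Since $P\subseteq I_j\subset J_j$, (V4) and (1) give
$$N=P\cdot w_j^pv\;\subset\;J_j\cdot w_j^pv=J_j\cdot v=N,$$
a contradiction. ∎

## 4. The Ideal Karp-Miller algorithm

The algorithm starts from a single unmarked node, the root, labeled by an ideal $I_0$. As long as there is an unmarked node $c$, it marks $c$ and performs the following steps. Here $I$ is the label that $c$ received at its creation, and ancestors are always strict.

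> 1. If an ancestor of $c$ is labeled by $I$, skip steps 2 and 3.
> 2. If some ancestor has a label strictly included in $I$, let $c'$ be the closest one, and let $w$ be the word read from $c'$ to $c$. If $I\subset I\cdot w$, relabel $c$ by $I\cdot w^*$. We then say that $c$ is *accelerated because of* $c'$.
> 3. Let $J$ be the current label of $c$. For each letter $a$ with $J\cdot a\ne\emptyset$, add an $a$-arc from $c$ to a new unmarked child labeled by $J\cdot a$.

We write $J_c$ for the label of $c$ after these steps. The level of $c$ is that of $J_c$.

**Theorem 4.1.** *The algorithm terminates on every very-WSTS and every ideal $I_0$.*

*Proof.* Otherwise, König's lemma yields an infinite branch of marked nodes. By Proposition 3.3, only finitely many of them are accelerated. By (V3), there is a least level $\ell$ that occurs infinitely often on the branch. Choose a suffix of the branch with no accelerated node and no node of level less than $\ell$.

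By (V1), this suffix contains a node $b$ and a later node $c$, both of level $\ell$, with $J_b\subseteq J_c$. The inclusion is strict, since step 1 did not stop the branch at $c$. The ancestor $c'$ selected in step 2 for $c$ is therefore $b$ or a later node, so it belongs to the suffix. It follows that $J_c=J_{c'}\cdot w$, and that $\ell\le\mathrm{lvl}(J_{c'})\le\mathrm{lvl}(J_c)=\ell$. Applying (V4) to $J_{c'}\subset J_c$ gives $J_c\subset J_c\cdot w$. So $c$ is accelerated, a contradiction. ∎

### 4.1. Properties of the algorithm

Following [BFG20], view the tree as a finite automaton, with the root as initial state and all nodes accepting. The *stuttering automaton* $\mathcal A$ has, in addition, an $\varepsilon$-arc from each leaf to each ancestor with the same label. The *Karp-Miller automaton* $\mathcal K$ extends $\mathcal A$ with an $\varepsilon$-arc from $c$ to $c'$ whenever $c$ is accelerated because of $c'$.

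**Theorem 4.2.** *For every very-WSTS and every ideal $I_0$,*
$$\bigcup_c J_c=I_0\cdot\Sigma^*\qquad\text{and}\qquad \mathrm{Traces}(I_0)\subseteq L(\mathcal A)\subseteq L(\mathcal K)\subseteq{\downarrow_\preceq}\mathrm{Traces}(I_0).$$

*Proof.* We first observe that $\mathcal A$ simulates $\mathcal S$:

> $(\ast)$ If $z\in J_c$ and $z\xrightarrow{a}z'$, then $\mathcal A$ can read $a$ from $c$ to a node $d$ with $z'\in J_d$.

Indeed, after taking an $\varepsilon$-arc if necessary, we may assume that step 3 was executed at $c$. As $z'\in J_c\cdot a$, the node $c$ has an $a$-child $d$, and $J_d\supseteq J_c\cdot a$. Iterating $(\ast)$ from the root gives $\mathrm{Traces}(I_0)\subseteq L(\mathcal A)$ and $I_0\cdot\Sigma^*\subseteq\bigcup_cJ_c$.

Conversely, if $\mathcal K$ reads $a_1\cdots a_n$ from the root to $d$, then
$$J_d\subseteq I_0\cdot\Sigma^*a_1\Sigma^*\cdots a_n\Sigma^*.$$
This holds for the empty path. It is preserved by $\varepsilon$-arcs, which lead to smaller or equal labels. It is preserved by an $a$-arc from $c$ to $d$, because $J_d\subseteq J_c\cdot a\Sigma^*$.

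Every label is thus included in $I_0\cdot\Sigma^*$. Moreover, since $J_d$ is nonempty, some word of $\Sigma^*a_1\Sigma^*\cdots a_n\Sigma^*$ is a trace from $I_0$. ∎

### 4.2. Effectiveness of the algorithm

We keep the hypotheses of [BFG20]. A class is *completion-post-effective* if ideals have effective encodings for which inclusion is decidable, and ${\downarrow}x$ and $I\cdot a$ are computable. It is *$\infty$-completion-effective* if one can compute
$$w^\infty(I)=\begin{cases}I\cdot w^*&\text{if } I\subset I\cdot w\subset I\cdot w^2\subset\cdots,\\ I&\text{otherwise.}\end{cases}$$

**Theorem 4.3.** *Consider a completion-post-effective and $\infty$-completion-effective class of very-WSTS. From a system of the class and a state $x$, one can compute the ideal decomposition of the cover of $x$, and a finite automaton for ${\downarrow_\preceq}\mathrm{Traces}(x)$. In particular, coverability and downward trace inclusion are decidable.*

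*Proof.* The only operation not directly provided is the computation of $I\cdot w^*$ when $I\subset I\cdot w$. If $w^\infty(I)\ne I$, the result is $w^\infty(I)$. Otherwise, two consecutive terms of the chain $(I\cdot w^k)_k$ coincide, and the chain is constant from there on. We find its union by applying $w$ until nothing changes.

Run the algorithm on $I_0={\downarrow}x$, which has the same cover and traces as $x$ by strong monotonicity. By Theorems 4.1 and 4.2, the maximal labels form the ideal decomposition of the cover. Adding an $\varepsilon$-arc parallel to every arc of $\mathcal K$ yields an automaton for ${\downarrow_\preceq}L(\mathcal K)={\downarrow_\preceq}\mathrm{Traces}(x)$. ∎

This completes the proof of the main result.

## 5. Model checking liveness properties

The treatment of liveness in [BFG20] also depends on the claim that transitions never lower the level. We derive it from Proposition 3.3 instead.

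### 5.1. Repeated coverability

Build $\mathcal A$ from ${\downarrow}x$. Let $L_c$ be the regular language of nonempty words that $\mathcal A$ can read from $c$ back to $c$.

**Proposition 5.1.**

1. *We have $J_c\cdot w=J_c$ for every $w\in L_c$.*
2. *Let $U\subseteq X$ be upward-closed. Some infinite run from $x$ visits $U$ infinitely often if and only if $z\xrightarrow{w}z'\ge z$ for some node $c$, word $w\in L_c$, and states $z\in J_c\cap U$ and $z'\in X$.*

*Proof.* (1) The $\varepsilon$-arcs of $\mathcal A$ preserve labels. If a tree arc on a cycle entered an accelerated node, then repeating the cycle forever would contradict Proposition 3.3. So every $a$-arc on a cycle leads from a label $J$ to the label $J\cdot a$.

(2) Given such a run, follow it in $\mathcal A$ by $(\ast)$. Infinitely many of its visits to $U$ occur at the same node $c$. Since $X$ is a wqo, one of these visits is to a state $z$ and a later one to a state $z'\ge z$. Conversely, $x$ reaches a state above $z$ by Theorem 4.2. By strong monotonicity, $w$ leads from every state above $z$ to another state above $z$. ∎

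A word $w$ is *$(I,y)$-increasing* if $y\le z\xrightarrow{w}z'\ge z$ for some $z\in I$ and $z'\in X$. A class is *ideal-increasing-effective* [BFG20] if one can decide whether a regular language $L$ contains an $(I,y)$-increasing word, given that $y\in I$ and that $I\cdot w\neq\emptyset$ for all $w\in L$.

**Theorem 5.2.** *For an ideal-increasing-effective class that satisfies the hypotheses of Theorem 4.3, one can decide whether some run from $x$ is above $y$ infinitely often.*

*Proof.* For each node $c$ with $y\in J_c$, test whether $L_c$ contains a $(J_c,y)$-increasing word. Proposition 5.1(1) makes the test applicable, and Proposition 5.1(2) shows that it answers the question. ∎

### 5.2. LTL model checking

For LTL, [BFG20] adjoins a least state $\bot$ and uses the above test with $y=\bot$, that is, with no lower bound on $z$. We accordingly take the hypothesis to include this case. It follows from the case $y\in X$ whenever the minimal states of $X$ are known, as in $\mathbb N^d$.

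**Theorem 5.3.** *Under the hypotheses of Theorem 5.2, with $y=\bot$ allowed, LTL model checking is decidable.*

*Proof.* Let $(Q,\Sigma,\delta,q_0,F)$ be a Büchi automaton for the negation of the formula [VW86]. Form a system on $Q\times X$, ordered by $=\times\le$, with alphabet $\delta$. The letter $(p,a,q)$ leads from $(p,z)$ to $(q,z')$ when $z\xrightarrow{a}z'$.

This system is strongly monotone. Its ideals are the sets $\{p\}\times I$, and such an ideal has the level of $I$. Let $\pi:\delta^*\to\Sigma^*$ be the projection. A word $\sigma$ maps $\{p\}\times I$ to $\{q\}\times(I\cdot\pi(\sigma))$ if it is a path from $p$ to $q$, and to $\emptyset$ if it is not a path from $p$. Hence (V1)–(V4) and the operations of the algorithm are inherited from $\mathcal S$.

An infinite trace from $x$ violates the formula if and only if some run from $(q_0,x)$ visits $F\times X$ infinitely often. By Proposition 5.1, this happens if and only if, for some node $c$ labeled $\{q\}\times I$ with $q\in F$, the language $\pi(L_c)$ contains an $(I,\bot)$-increasing word. Every $w\in\pi(L_c)$ satisfies $I\cdot w=I$, so this can be tested in $\mathcal S$. ∎

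## 6. Two counterexamples

This section is not needed for the proofs above. It explains why they depart from [BFG20]. The first example contradicts Proposition 3.11(1) of that paper.

**Proposition 6.1.** *A transition of a very-WSTS can lower the level of an ideal.*

*Proof.* Let $X=\mathbb N\cup\{\top\}$, with $\top$ above all integers, and let $\top\xrightarrow{a}0$ be the only transition. The ideals are the sets ${\downarrow}n$, of level 1, and $\mathbb N$ and $X$, of level 2. Strong monotonicity and (V1)–(V3) are clear. Condition (V4) holds because a nonempty word can only be applied to $X$, which has no strict superset. Yet $X\cdot a={\downarrow}0$. ∎

The second example contradicts Theorem 4.8 of [BFG20]. The *printed algorithm* is the one that relabels $c$ by $w^\infty(I)$ in step 2.

**Proposition 6.2.** *The printed algorithm fails to terminate on some very-WSTS over $\mathbb N^2$.*

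*Proof.* For all $m,n,m',n'\in\mathbb N$, take the transitions
$$(m+1,n)\xrightarrow{a}(m,n+1),\qquad (0,n)\xrightarrow{b}(n+1,0),\qquad (m+1,n)\xrightarrow{b}(m',n').$$
The system is strongly monotone. On ideals, the first two rules keep their form, and the third leads to $\Omega=(\omega,\omega)$, which both letters fix. So (V1)–(V3) hold.

If $I\subset I'$ and $I\cdot w\notin\{\emptyset,\Omega\}$, then $I\cdot w\subset I'\cdot w$. This is immediate from the rules when $w$ is a letter, and follows for words by induction. Under the premises of (V4), we have $I\ne\Omega$. Hence $I\cdot w\neq\Omega$, as $\Omega$ is the only ideal of level 3. So (V4) holds.

Start from $(0,0)$ and follow $b\,a\,b\,a^2\,b\,a^3\cdots$. This run visits every point of $\mathbb N^2$ once, diagonal by diagonal:
$$(0,0),\ (1,0),\ (0,1),\ (2,0),\ (1,1),\ (0,2),\ \dots$$
We check by induction that the printed algorithm leaves each of these labels unchanged. The root has no ancestor, and there are two other cases.

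- At $(m,n)$ with $m\ge1$, the closest smaller ancestor is $(m-1,n)$, and $w=a^{m-1}ba^n$. We have $(m,n)\cdot w=\Omega$.
- At $(0,n)$ with $n\ge1$, the closest smaller ancestor is $(0,n-1)$, and $w=ba^n$. We have $(0,n)\cdot w=(1,n)$ and $(1,n)\cdot w=\Omega$.

In both cases the iterates become constant, so $w^\infty(I)=I$. As the labels are pairwise distinct, the branch is infinite. ∎

On this system, the algorithm of Section 4 accelerates $(1,0)$ to $\Omega$ and stops with four nodes.

**Remark 6.3.** The proof of Theorem 4.2 applies to the printed algorithm whenever it terminates. The proof of Theorem 4.1 applies to it under one more condition, needed only in its last sentence: whenever $I\subset I\cdot w$ have the same level, the sequence $(I\cdot w^k)_k$ increases strictly.

This condition holds if the completion is strictly monotone, as for Petri nets and in [BFG17]. It also holds for $\omega$-Petri nets and post-self-modifying nets. In those models, the positions of the $\omega$'s in $I\cdot w$ depend only on $w$ and on their positions in $I$. All the iterates therefore have the same level, and (V4) applies at each step.

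## 7. Discussion and further work

We have obtained the Karp-Miller theorem for very-WSTS by using levels as colors, without requiring them to increase along a branch. The argument is quantitative, since Proposition 3.3 needs only one monochromatic triangle. With $n$ colors, such a triangle exists among any $\lfloor e\,n!\rfloor+1$ points [GG55]. If there are $n$ levels, a branch therefore carries at most $\lfloor e\,n!\rfloor$ accelerations. For Petri nets the bound is $n-1$. We do not know the optimal bound for very-WSTS.
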